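\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gep}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
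\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy type and volume]{A short proof of Gelander's theorem on homotopy type and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelander proved that an irreducible locally symmetric manifold has a simplicial model of bounded valence and of size linear in the volume. The model captures the homotopy type when the manifold is non-compact and arithmetic, and the fundamental group for all but three symmetric spaces. We give a short proof of the whole theorem. It rests on one function, which measures how far the logarithms of small lattice elements are from being normal matrices. A trace identity bounds its gradient from below, and this bound gives both a retraction into the thick part and a good cover of the retract. The construction is the same in every rank, for compact and non-compact manifolds.
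\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main result}

The subject of this note is a theorem of Gelander which bounds the topology of a locally symmetric manifold linearly in terms of its volume.

Throughout, $S$ is a symmetric space of non-compact type with no Euclidean factor. An {\bf $S$-manifold} is a quotient $M=\Gamma\backslash S$ by a torsion-free lattice $\Gamma\le\Isom(S)$, so its volume is finite. We call $M$ irreducible, or arithmetic, when $\Gamma$ is.

Gromov showed that the Betti numbers of $M$ are at most a constant times $\vol(M)$ \cite{BGS}. Gelander conjectured that the homotopy type of an irreducible $M$, assumed arithmetic in dimension $3$, obeys a bound of the same kind \cite[Conjecture 1.3]{Ge1}. The bound is expressed as follows.

\begin{defn}
A simplicial complex is a {\bf $(d,v)$-simplicial complex} if it has no more than $v$ vertices and no vertex lies on more than $d$ edges.
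\end{defn}

Call $\BH^3$, $\BH^2\times\BH^2$ and $\SL_3(\BR)/\SO_3(\BR)$, with any scaling of their factors, the {\bf exceptional} spaces. We shall prove the main theorem of \cite{Ge1}, which is Theorem 1.5 there.

\begin{thm}[Gelander]\label{main}
There are constants $d=d(S)$ and $\alpha=\alpha(S)$ such that the following holds for every irreducible $S$-manifold $M$.
\begin{enumerate}
\item If $M$ is non-compact and arithmetic, it is homotopy equivalent to a $(d,\alpha\vol(M))$-simplicial complex.
\item If $S$ is not exceptional, $\pi_1(M)$ is isomorphic to the fundamental group of a $(d,\alpha\vol(M))$-simplicial complex.
\item If $S$ is exceptional, $\pi_1(M)$ is a quotient of the fundamental group of a $(d,\alpha\vol(M))$-simplicial complex.
\end{enumerate}
\end{thm}

\begin{rem}
Irreducibility is also assumed in \cite{Ge1}; see Conjecture 1.3 and Theorems 9.4 and 9.6 there, and Section \ref{complements} below. The theorem is the source of the linear bound on presentations and of the quantitative form of Wang's finiteness theorem in \cite[Theorems 1.7 and 1.11]{Ge1}.
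\end{rem}

\subsection{The idea of the proof}
Each point $x\in S$ determines an inner product on the Lie algebra $\fg$ of $\Isom(S)$. For $v\in\fg$, write $\ad v$ as a triangular matrix in an orthonormal basis of $\fg_\BC$, and let $\nu_v(x)$ be the sum of the squared moduli of the entries above the diagonal. We consider
$$
 \psi(x)=\sum_v f\big(\nu_v(x)\big),
$$
where $v$ runs over the non-zero logarithms of elements of $\Gamma$ whose eigenvalues are small, and $f$ is a cut-off of $1/t$. By the theorem of Zassenhaus, all the $v$ which contribute at $x$ are triangular in the same basis. Pairing $\nabla\psi$ with one diagonal matrix then gives
$$
 |\nabla\psi|\ge c\,\psi ,\qquad c=c(S)>0.
$$

Let $N\subset M$ be the set where $\psi=\infty$. The gradient flow retracts $M\setminus N$ onto $\{\psi\le1\}$, which is uniformly thick. The retraction moves nearby points so little that small balls cut out a good cover of $\{\psi\le1\}$. The nerve of this cover is the required complex. It remains to check that $N$ is empty in case (1), and has codimension at least $3$ and $2$ in cases (2) and (3). (For surfaces, (2) follows instead from the Gauss--Bonnet formula.)

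\subsection{Relation to earlier work}
The plan of removing a set of large codimension, retracting into the thick part and taking a nerve is that of \cite{Ge1}, which extends \cite{BGLM}. There the thin part is a union of sub-level sets of displacement functions. Its boundary has corners, and much of the proof is spent on estimating their angles and on building retractions and covers adapted to them. Non-compact arithmetic manifolds, rank one manifolds and compact higher rank manifolds each get their own construction, and Margulis' arithmeticity theorem shows that the list is complete. The refinement for negative curvature in \cite{BaGS} relies on the same constructions. The present proof has one construction and no corners. It does not use the arithmeticity theorem, the boundary at infinity, the structure of thin components, or the finite index subgroups in the Margulis lemma.

The closest argument is Gelander's later bound on the number of generators of a lattice \cite{Ge2}, which implies part (3). From it we take the idea, inspired in turn by \cite{BGS}, of flowing along the gradient of a sum of cut-off functions which blows up on $N$. In \cite{Ge2} the summands are made from displacement functions of suitable powers of elements of $\Gamma$, and an analysis of three cases shows that the gradient does not vanish. That bounds the number of generators but does not give (1) or (2). What is new here, as far as we know, is the use of the functions $\nu_v$, for which a uniform gradient bound comes with no case analysis.

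Several ingredients are borrowed from elsewhere. Expanding the logarithms of all small elements at once is the idea of Kazhdan and Margulis \cite{KM}; see also \cite{GLM}. The quantity $\nu_v$ is the square of Henrici's departure from normality, and Lemma \ref{henrici} is a form of his inequality \cite{Hen} for several matrices. Formula \eqref{grad} is the usual moment map computation \cite{KN}. Lemma \ref{contractible} is modelled on a property of Euclidean sets of positive reach \cite{Fe,AL}. The facts proved in Sections \ref{arith} and \ref{pi1} are variants of known ones; compare \cite[IX.4.21]{Mar} and \cite[\S5 and Lemma 9.2]{Ge1}.

For compact arithmetic manifolds the conjecture itself has been proved by Fr\c{a}czyk, Hurtado and Raimbault \cite{FHR}, following \cite{Fr}. Their proof uses Breuillard's height gap theorem, Dobrowolski's bound and estimates of orbital integrals, and it refers to \cite{Ge1} for the non-compact case. We neither use nor reprove their result.

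\section{Notation and background}\label{background}

General references for this section are \cite{Hel} and \cite{Rag}. Put $G=\Isom(S)$, let $\fg$ be its Lie algebra, let $n=\dim\fg$, and fix a point $o\in S$. The identity component $G^0$ is semisimple, center-free and without compact factors. We identify $\fg$ with $\ad\fg$ and $G^0$ with $\Ad G^0$, so that their elements are operators on $\fg_\BC$. On each irreducible factor of $S$ the metric is a multiple of the one given by the Killing form $\tr(uv)$. Passing to the latter preserves the action of $G$ by isometries and multiplies volumes by a constant, so we assume that $S$ carries it.

We write $B(x,r)$ for an open ball. Since $S$ is a CAT(0) space \cite[II.1]{BH}, a geodesic $\sigma:[0,1]\to S$ of length $\ell$ and a point $z\in S$ satisfy
\begin{equation}\label{cat}
 \dist(\sigma(t),z)^2\le(1-t)\dist(\sigma(0),z)^2+t\dist(\sigma(1),z)^2-t(1-t)\ell^2 .
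\end{equation}

A point $x\in S$ determines a Cartan involution $\theta_x$, a decomposition $\fg=\fk_x\oplus\fp_x$, and an inner product
$$
 \langle u,v\rangle_x=\tr(uv^*),\qquad v^*=-\theta_xv\in\fg .
$$
We extend it to a Hermitian product on $\fg_\BC$. The operator $v^*$ is the adjoint of $v$, so $|v|_x$ is the Hilbert--Schmidt norm of $v$. The self-adjoint elements form $\fp_x$, which is isometric to $T_xS$, and the geodesics through $x$ are the curves $\exp(tp)x$ with $p\in\fp_x$. We have $|\Ad(g)v|_{gx}=|v|_x$ for $g\in G$. Hence, if $v=\sum v_\mu$ is the orthogonal decomposition with $[p,v_\mu]=\mu v_\mu$, $\mu\in\BR$, then
\begin{equation}\label{along}
 |v|^2_{\exp(tp)x}=\sum_\mu e^{-2\mu t}|v_\mu|_x^2 .
\end{equation}

If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $v\in\fg$, put
$$
 s(v)=\sum_j|\lambda_j|^2,\qquad \nu_v(x)=|v|_x^2-s(v).
$$
In any basis of $\fg_\BC$ which is orthonormal at $x$ and makes $v$ upper triangular, $\nu_v(x)=\sum_{j<k}|v_{jk}|^2$. Such a basis always exists, so $\nu_v$ is a smooth non-negative function on $S$. The derivative of \eqref{along} at $t=0$ is $-2\tr([p,v]v^*)=-2\tr(p[v,v^*])$. As $[v,v^*]\in\fp_x$, this says that
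\begin{equation}\label{grad}
 \nabla\nu_v(x)=-2[v,v^*].
\end{equation}

The construction of the complex uses two classical theorems.

\begin{thm}[Zassenhaus, Kazhdan--Margulis; {\cite[Theorem 8.16]{Rag}}]\label{zass}
There is a neighborhood $\Omega$ of $1$ in $G$ such that, whenever $\Gamma\le G$ is discrete, $\Gamma\cap\Omega$ lies in a connected nilpotent Lie subgroup.
\end{thm}

\begin{thm}[Nerve theorem; {\cite[Corollary 4G.3]{Ha}}]\label{nerve}
If all non-empty finite intersections of members of an open cover of a paracompact space are contractible, then the space is homotopy equivalent to the nerve of the cover.
\end{thm}

Irreducibility enters only through the following property \cite[Corollary 5.21]{Rag}: if $\Gamma$ is an irreducible lattice, every element of $\Gamma\cap G^0$ other than $1$ has a non-trivial component in each simple factor of $G^0$.

\section{A function with a large gradient}\label{function}

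Fix $\gep=\gep(S)\in(0,\frac1{10})$ so small that:
\begin{itemize}
\item[(E1)] the compact ball $D=\{v\in\fg:|v|_o^2\le3\gep\}$ satisfies $\exp D\subset\Omega$;
\item[(E2)] if $\sum_{j=1}^n|\lambda_j|^2<\gep$ and $\prod_j(t-e^{\lambda_j})\in\BZ[t]$, then all $\lambda_j$ are $0$.
\end{itemize}
Condition (E2) holds for small $\gep$ because an integral polynomial close to $(t-1)^n$ equals $(t-1)^n$. It will be used only in Section \ref{arith}. Since $\sqrt{3\gep}<\log2$, every $v\in D$ is recovered from $\exp v$ by the power series of the logarithm. In particular $\exp$ is injective on $D$.

Choose a smooth non-increasing function $\chi$ on $[0,\infty)$ which equals $1$ on $[0,\gep/2]$ and $0$ on $[\gep,\infty)$. Put $f(t)=\chi(t)/t$, with $f(0)=\infty$. Then
\begin{equation}\label{f}
 -tf'(t)\ge f(t)\ge0\qquad(t>0).
\end{equation}
For an $S$-manifold $M=\Gamma\backslash S$ define
$$
 L=\{v\in\fg\setminus\{0\}:\ \exp v\in\Gamma,\ s(v)<\gep\},\qquad
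 \psi=\sum_{v\in L}f\circ\nu_v .
$$
Since $\Ad\Gamma$ permutes $L$, the function $\psi:S\to[0,\infty]$ is $\Gamma$-invariant. Put
$$
 Z_v=\{\nu_v=0\},\qquad Z=\bigcup_{v\in L}Z_v,\qquad N=\Gamma\backslash Z .
$$

\begin{prop}\label{psi}
The family $(Z_v)_{v\in L}$ is locally finite. The function $\psi$ is continuous, infinite exactly on $Z$, and smooth on $S\setminus Z$. There are constants $c,\rho,C>0$, depending only on $S$, such that:
\begin{itemize}
\item[(a)] $|\nabla\psi|\ge c\,\psi$ on $S\setminus Z$;
\item[(b)] if $\psi(x)\le2$, then $\dist(x,\gamma x)>\rho$ for all $\gamma\in\Gamma\setminus\{1\}$;
\item[(c)] if $\psi(x)\le2$, then $|\nabla\psi(x)|\le C$ and $\|\Hess\psi(x)\|\le C$.
\end{itemize}
\end{prop}

The main point is (a). It comes from the next lemma, in which $\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{lem}[{\bf Triangular matrices do not cancel}]\label{henrici}
Let $A_1,\dots,A_m$ be upper triangular complex $n\times n$ matrices and let $b_1,\dots,b_m\ge0$. Then
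$$
 \sum_ib_i\sum_{j<k}|(A_i)_{jk}|^2\le n^{3/2}\,\Big\|\sum_ib_i[A_i,A_i^*]\Big\| .
$$
\end{lem}

\begin{proof}
Let $H=\diag(-1,-2,\dots,-n)$. For upper triangular $A$,
$$
 \tr\big(H[A,A^*]\big)=\sum_{j,k}(k-j)|A_{jk}|^2\ge\sum_{j<k}|A_{jk}|^2 .
$$
Sum with the weights $b_i$, and apply the Cauchy--Schwarz inequality with $\|H\|\le n^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{psi}]
Replacing $\Gamma$ by $g^{-1}\Gamma g$ replaces $\psi$ by $\psi\circ g$. So it is enough to prove each assertion at, or near, the point $o$.

For $y$ in a neighborhood of $o$ we have $|v|_y^2\ge\frac23|v|_o^2$ for all $v\in\fg$, and therefore $\nu_v(y)>\gep$ for all $v\in L\setminus D$. Thus only the elements of $L\cap D$ contribute to $\psi$ or to $Z$ in this neighborhood. They are finite in number, because $\exp$ is injective on the compact set $D$ and $\Gamma$ is discrete. This proves the first two sentences.

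(a) By (E1), Theorem \ref{zass} and Lie's theorem, the operators $\exp v$ with $v\in L\cap D$ preserve a common complete flag in $\fg_\BC$. Their logarithms $v$ preserve it too. Hence all $v\in L\cap D$ are upper triangular in one orthonormal basis. If $o\notin Z$, then \eqref{grad} gives
$$
 \nabla\psi(o)=2\sum_{v\in L\cap D}b_v[v,v^*],\qquad b_v=-f'(\nu_v(o))\ge0 .
$$
By Lemma \ref{henrici} and \eqref{f},
$$
 |\nabla\psi(o)|\ge2n^{-3/2}\sum_{v\in L\cap D}b_v\,\nu_v(o)\ge2n^{-3/2}\,\psi(o).
$$

(b) Let $U$ be an open neighborhood of $1$ in $G$ which is contained in $\exp\{v:|v|_o^2<\gep/2\}$. The set of elements of $G$ having a positive power in $U$ is open. It contains the stabilizer $K$ of $o$, since $K$ is a compact group. The compact sets $\{g:\dist(o,go)\le\rho\}$ decrease to $K$ as $\rho\to0$, so one of them lies in this open set. This defines $\rho$.

Suppose that $\psi(o)\le2$. Then $\Gamma\cap U=\{1\}$, since a vector $v\ne0$ with $\exp v\in\Gamma$ and $|v|_o^2<\gep/2$ would belong to $L$ and contribute more than $2/\gep$ to $\psi(o)$. So an element $\gamma\in\Gamma$ with $\dist(o,\gamma o)\le\rho$ has finite order, and is trivial.

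(c) Suppose again that $\psi(o)\le2$. By (b), the points $\exp(v)o$ with $v\in L\cap D$ are more than $\rho$ apart. They lie in a fixed compact set, so their number is bounded in terms of $S$. For each of these $v$ we have $\nu_v(o)\ge\gep/2$, and $f'$ and $f''$ are bounded on $[\gep/2,\infty)$. Finally, the first two derivatives of $\nu_v$ at $o$ are those of $x\mapsto|v|_x^2$, and are bounded as $v$ ranges over $D$. The chain rule gives (c).
\end{proof}

\section{Constructing the simplicial complex}\label{complex}

In this section we deduce the following from Proposition \ref{psi}.

\begin{thm}\label{model}
There are constants $d,\alpha$, depending only on $S$, such that for every $S$-manifold $M$ the open set $M\setminus N$ is homotopy equivalent to a $(d,\alpha\vol(M))$-simplicial complex.
\end{thm}

Put
$$
 \tilde W=\{\psi\le1\}\subset S,\qquad W=\Gamma\backslash\tilde W,\qquad
 r=\min\Big\{\frac\rho4,\ \frac1{2C},\ \frac cC\Big\}.
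$$

\begin{lem}[{\bf A short retraction}]\label{retraction}
There is a $\Gamma$-equivariant deformation retraction of $S\setminus Z$ onto $\tilde W$ whose final map $R$ satisfies
$$
 \dist(x,R(x))\le\frac1c\max\{\psi(x)-1,0\}.
$$
\end{lem}

\begin{proof}
By \ref{psi}(a) the vector field $-\nabla\psi/|\nabla\psi|^2$ is smooth on $\{0<\psi<\infty\}$. Its flow $\phi_t$ lowers $\psi$ at unit rate, and has speed at most $1/c$ while $\psi\ge1$. If $1\le\psi(x)<\infty$, then up to time $\psi(x)-1$ the trajectory of $x$ stays in a bounded part of the closed set $\{1\le\psi\le\psi(x)\}$, so it is defined up to that time. For $t\in[0,1]$, send $x$ to $\phi_{t(\psi(x)-1)}(x)$ if $\psi(x)\ge1$, and to itself if $\psi(x)\le1$.
\end{proof}

\begin{lem}[{\bf Small balls cut out contractible sets}]\label{contractible}
For any $z_1,\dots,z_m\in S$ with $m\geq 1$, the set $Y=\tilde W\cap\bigcap_iB(z_i,r)$ is empty or contractible.
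\end{lem}

\begin{proof}
Let $x,y\in Y$, and let $\sigma=\sigma_{x,y}:[0,1]\to S$ be the geodesic from $x$ to $y$. Its length $\ell$ is less than $2r\le1/C$. Since $\psi(x)\le1$ and $|\nabla\psi|\le C$ on $\{\psi\le2\}$, the function $\psi$ does not reach the value $2$ along $\sigma$. Hence $(\psi\circ\sigma)''\ge-C\ell^2$. Writing $h=t(1-t)\ell^2$, we get $\psi(\sigma(t))\le1+Ch/2$, and so by Lemma \ref{retraction}
$$
 \dist\big(\sigma(t),R(\sigma(t))\big)\le\frac{Ch}{2c}\le\frac h{2r}.
$$
On the other hand, \eqref{cat} gives
$$
 \dist(\sigma(t),z_i)<\sqrt{r^2-h}\le r-\frac h{2r}.
$$
Adding these inequalities shows that $R(\sigma(t))\in Y$. For fixed $x$, the map $(y,t)\mapsto R(\sigma_{x,y}(t))$ is therefore a homotopy in $Y$ from a constant map to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
By Lemma \ref{retraction}, $M\setminus N$ is homotopy equivalent to $W$. Let $P\subset W$ be a maximal set whose points are at mutual distance at least $r$ in $M$. The sets $W\cap B(z,r)$, $z\in P$, form an open cover of $W$. Let $\mathcal R$ be its nerve.

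Suppose that some of these sets share a point $w$. The corresponding balls lie in $B(w,2r)$. By \ref{psi}(b) and $4r\le\rho$, this ball is the homeomorphic image of a ball $B(\tilde w,2r)\subset S$, and under this homeomorphism the given balls lift to balls of radius $r$. So the intersection of our sets is homeomorphic to a set $Y$ as in Lemma \ref{contractible}. By Theorem \ref{nerve}, $W$ is homotopy equivalent to $\mathcal R$.

Let $V(t)$ be the volume of a ball of radius $t$ in $S$. The balls $B(z,r/2)$, $z\in P$, are disjoint and embedded, so $|P|\le\vol(M)/V(r/2)$. If $z'$ is adjacent to $z$ in $\mathcal R$, then $B(z',r/2)\subset B(z,5r/2)$. We may thus take $\alpha=1/V(r/2)$ and $d=V(5r/2)/V(r/2)$.
\end{proof}

\section{The proof of \ref{main}(1)}\label{arith}

We shall show that $N$ is empty when $M$ is irreducible, non-compact and arithmetic. This follows from a standard integrality property, whose proof we include.

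Written for adjoint groups, arithmeticity of $\Gamma$ means the following. There are a compact connected center-free Lie group $O$, with Lie algebra $\fo$, a $\BQ$-form $\fh_\BQ$ of the Lie algebra $\fh=\fg\oplus\fo$, and a lattice $\fh_\BZ\subset\fh_\BQ$, such that $\Gamma$ is commensurable with the projection to $G^0$ of
$$
 \Delta=\{\delta\in G^0\times O:\ \Ad(\delta)\fh_\BZ=\fh_\BZ\}.
$$
We use two classical facts. Godement's criterion \cite{BHC,MT} says that $\Delta$ contains a non-trivial unipotent element unless it is cocompact in $G^0\times O$. Borel's density theorem \cite[Chapter V]{Rag} implies that a subspace of $\fg$ which is invariant under a lattice in $G^0$ is an ideal.

\begin{lem}\label{integral}
If $M$ is irreducible, non-compact and arithmetic, then $\Gamma^0=\Gamma\cap G^0$ preserves a lattice in the vector space $\fg$.
\end{lem}

\begin{proof}
Let $E$ be the $\BQ$-span of the nilpotent elements $w\in\fg$ with $\exp w\in\Gamma$. It is $\Gamma^0$-invariant, so its real span is an ideal. By Godement's criterion $\Delta$ has a non-trivial unipotent element. Its component in $O$ is trivial, and some power of it lies in $\Gamma$. So there is a non-zero $w$ as above. By irreducibility $w$ has a non-zero component in every simple factor. Hence $E$ spans $\fg$ over $\BR$.

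Next, $E\subset\fh_\BQ$. Indeed, for each $w$ as above there are $j\ge1$ and $k\in O$ with $\delta=(\exp jw,k)\in\Delta$. The unipotent part of the rational operator $\Ad\delta$ is $\exp(j\ad_\fh w)$. It is rational, and so is its logarithm. Since $\ad_\fh:\fh\to\End(\fh)$ is an injective rational linear map, $w\in\fh_\BQ$.

It follows that $\Lambda=E\cap\fh_\BZ$ is a lattice in $\fg$ with $\BQ\Lambda=E$. A subgroup of finite index in $\Gamma^0$ preserves $\Lambda$. The sum of the finitely many $\Gamma^0$-translates of $\Lambda$ is a finitely generated subgroup of $\BQ\Lambda$, and is the required lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $v\in L$. By Lemma \ref{integral} the characteristic polynomial of $\exp v$ is integral, so $s(v)=0$ by (E2). Then $\nu_v(x)=|v|_x^2>0$ for all $x$. Thus $N=\emptyset$, and Theorem \ref{model} applies to $M$ itself.
\end{proof}

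\section{The proofs of \ref{main}(2) and \ref{main}(3)}\label{pi1}

Here $N$ need not be empty, and we estimate its codimension.

\begin{lem}\label{codim}
Let $M$ be irreducible, let $S\ne\BH^2$, and let $v\in L$ with $Z_v\ne\emptyset$. Then $Z_v$ is a closed submanifold of $S$ of codimension at least $2$. If $S$ is not exceptional, the codimension is at least $3$.
\end{lem}

\begin{proof}
Fix $x\in Z_v$, and write $\fk=\fk_x$ and $\fp=\fp_x$. For $p\in\fp$, the function $t\mapsto\nu_v(\exp(tp)x)$ is non-negative and vanishes at $0$. By \eqref{along} it is constant if $[p,v]=0$, and strictly convex otherwise. Hence
$$
 Z_v=\{\exp(p)x:\ p\in\fp,\ [p,v]=0\}.
$$
This is a closed submanifold of codimension $\dim[v,\fp]$.

Write $v=k+a$ with $k\in\fk$ and $a\in\fp$. Since $[k,p]\in\fp$ and $[a,p]\in\fk$, an element $p\in\fp$ commutes with $v$ only if it commutes with both $k$ and $a$. As $0<|v|_x^2=s(v)<\gep$, we have $\exp v\ne1$. So $a\ne0$, because $\Gamma$ acts freely, and $v$ has a non-zero component in every simple factor, because $\Gamma$ is irreducible.

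Suppose first that $\fg$ is simple. Choose a maximal abelian subspace of $\fp$ containing $a$, and a system of positive restricted roots which are all non-negative on $a$. The root space decomposition shows that
$$
 \dim[a,\fp]=\sum_{\beta(a)>0}m_\beta ,
$$
where $m_\beta$ is the multiplicity of the root $\beta$. For any $a\neq 0$ this sum is estimated as follows.
\begin{itemize}
\item In rank one it equals $\dim S-1$. This is $1$ for $\BH^2$, $2$ for $\BH^3$, and at least $3$ otherwise.
\item In rank two the roots lie on three lines in type $A_2$, and on at least four lines in the other types. At most one of these lines vanishes on $a$. In type $A_2$ all multiplicities are equal. So the sum is at least $3$, except in type $A_2$ with multiplicity one, where it is at least $2$. That case is $\SL_3(\BR)/\SO_3(\BR)$.
\item In rank $q\ge3$, take a simple root which is positive on $a$. For each vertex of the Dynkin diagram, add up the simple roots on the path from the chosen root to that vertex. These sums are roots \cite[VI.1.6]{Bou}, so at least $q$ roots are positive on $a$.
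\end{itemize}
This proves the lemma when $\fg$ is simple.

In general $\dim[v,\fp]=\sum_i\dim[v_i,\fp_i]$, where $v_i=k_i+a_i\ne0$ are the components of $v$ in the simple factors. If $a_i\ne0$, the list above shows that the $i$-th term is at least $1$, and at least $2$ unless the factor is $\BH^2$. If $a_i=0$, then $k_i$ acts on $\fp_i$ by a skew-symmetric operator, which is non-zero because $\fp_i$ generates the factor. The $i$-th term is then at least $2$. So with two or more factors the total is at least $2$, and it is at least $3$ unless $S=\BH^2\times\BH^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Assume that $S\ne\BH^2$. By Proposition \ref{psi} and Lemma \ref{codim}, $Z$ is a locally finite union of closed submanifolds of codimension at least $2$. By transversality, a path with endpoints outside $Z$ can be moved off $Z$, so $S\setminus Z$ is connected. It is a regular covering of $M\setminus N$ with group $\Gamma$, and hence $\pi_1(M\setminus N)$ maps onto $\Gamma=\pi_1(M)$ with kernel $\pi_1(S\setminus Z)$. If $S$ is not exceptional, the codimension is at least $3$, and a disc with boundary outside $Z$ can be moved off $Z$ as well. The kernel is then trivial. Both assertions now follow from Theorem \ref{model}.

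If $S=\BH^2$, then $\vol(M)$ is proportional to the absolute value $e\ge1$ of the Euler characteristic. A non-compact $M$ is homotopy equivalent to a chain of $e+1$ circles. A compact $M$ is a connected sum of at most $e+2$ tori or projective planes, which can be arranged in a chain. Using a fixed triangulation for each kind of piece gives a complex of bounded valence with $O(e)$ vertices.
\end{proof}

\section{Some remarks on reducible manifolds}\label{complements}

Theorem \ref{model} does not require irreducibility, but Theorem \ref{main}(2) does. There are closed hyperbolic $3$-manifolds of bounded volume with infinitely many different first homology groups (see \cite[\S1.4]{BaGS}). Their products with a fixed one are quotients of $\BH^3\times\BH^3$ of bounded volume with infinitely many fundamental groups, whereas there are only finitely many complexes of bounded size.

Theorem \ref{main}(3) remains true for reducible manifolds, by the following reduction from \cite[\S2.3]{GS}. Only $S=\BH^2\times\BH^2$ is concerned. The group $\Gamma^0=\Gamma\cap G^0$ has index at most $8$ in $\Gamma$. If it is reducible, the kernel and the image of its projection to one factor are lattices in $\PSL_2(\BR)$, whose co-areas $A_1,A_2$ satisfy $A_1A_2=\vol(\Gamma^0\backslash S)$. By the Gauss--Bonnet formula for orbifolds, the $A_i$ are bounded below by a positive constant, and the two lattices have $O(A_i)$ generators. So $\Gamma$ has $O(A_1A_2)=O(\vol(M))$ generators, and is a quotient of the fundamental group of a chain of that many circles.

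\end{document}
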